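# Athermality vs non-Markovianity: entanglement threshold and optimal response to perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The correlations that a thermal operation creates between a system and its environment have been proposed as measures of non-Markovianity. We determine how they depend on athermality and on perturbations of the system's Hamiltonian. For a $d$-level system with Gibbs state $\tau$, a state $\rho$ can be entangled with some thermal environment by an energy-preserving unitary if and only if the ratio of the extreme eigenvalues of $\tau^{-1/2}\rho\tau^{-1/2}$ exceeds $(d+1)/(d-1)$. This holds at every nonzero temperature and for inputs with energy coherence. We then replace the known first-order estimates of the response by bounds valid for every environment and every perturbation strength. The entanglement changes by at most $\ln[6(d+1)]$, and the total correlation by at most $2\ln(4d)$, times the Bures angle through which the input is rotated. Both coefficients are optimal up to an additive constant. For full-rank stationary inputs the linear response vanishes, and we find the quadratic response of the total correlation exactly. We also identify a family of qubit inputs whose generated entanglement no perturbation can lower.

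## I. INTRODUCTION

An open quantum system generally becomes correlated with its environment. When these correlations are negligible, the evolution admits a Markovian description [1]. Otherwise the environment may act as a memory, which can help in sustaining entanglement and in metrology [2]. This memory has been quantified through the distinguishability of states and the divisibility of maps [3], and through the system-environment correlations themselves [4].

Sarkar, Saha and Sen [5] applied the last approach to thermal operations ($\mathbb{TO}$) [6] and to approximate thermal operations ($\mathbb{TO}_\epsilon$) [7], in which the system's Hamiltonian is perturbed with strength $\epsilon$. They obtained first-order upper bounds on the response of an entanglement-based and a distance-based measure, and the first-order response of the total correlation. They also found numerical examples of enhancement. Their expressions depend on the environment and the global unitary, and hold only as $\epsilon\to0$.

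We strengthen these results in three ways.

1. We find exactly how much athermality is needed for any system-environment entanglement to appear (Proposition 1). Related thresholds have been seen in particular models [8], and entanglement generation inside a bipartite system was studied in Ref. [9]. The closest general result, due to Kondra et al. [10], has no energy conservation and uses maximally mixed ancillas.
2. We bound the response non-perturbatively and uniformly over all environments (Propositions 2 and 4), with coefficients that are optimal up to an additive constant (Proposition 5).
3. We obtain the linear response of the entanglement exactly. Both linear responses vanish for full-rank stationary inputs, which are the inputs used in the examples of Ref. [5]. We then treat the quadratic response and prove a sufficient condition for enhancement (Propositions 2–4).

Sec. II fixes the setting, and Sec. III contains the threshold. Sec. IV discusses the measures and earlier bounds. Sec. V derives the response, with examples, and Sec. VI concludes. Technical steps are given in the appendices.

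## II. PRELIMINARIES

### A. Thermal operations

The system $S$ has dimension $d\ge2$ and Hamiltonian $H_S=\sum_iE_i|i\rangle\langle i|$, with $E_0<\dots<E_{d-1}$. The environment $B$ has any finite dimension and any Hamiltonian $H_B$. Their Gibbs states at inverse temperature $0\le\beta<\infty$ are $\tau_S$ and $\tau_B$.

A *realization* of a $\mathbb{TO}$ is a pair $(H_B,U)$ in which the unitary $U$ commutes with $H_T=H_S+H_B$. We write
$$\omega(\rho)=U(\rho\otimes\tau_B)U^\dagger,\qquad \Lambda(\rho)=\mathrm{Tr}_B\,\omega(\rho),\qquad \Lambda^c(\rho)=\mathrm{Tr}_S\,\omega(\rho).$$
A state is *stationary* if it commutes with $H_S$. Energy conservation gives
$$\omega\big(e^{-iH_St}\rho\, e^{iH_St}\big)=e^{-iH_Tt}\,\omega(\rho)\,e^{iH_Tt},\tag{1}$$
where $e^{-iH_Tt}$ is a product of local unitaries.

Logarithms are natural. We denote the relative entropy by $S(\cdot\Vert\cdot)$ and the Bures angle by $\mathcal A(\rho,\rho')=\arccos\Vert\sqrt\rho\sqrt{\rho'}\Vert_1$. The map $\rho\mapsto\omega(\rho)$ preserves both. The derivative of the logarithm at $\sigma>0$ is
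$$\mathcal D_\sigma(Z)=\int_0^\infty(\sigma+u)^{-1}Z(\sigma+u)^{-1}\,du .$$
This map is positive and self-adjoint, and $\mathcal D_\sigma(\sigma)=\mathbb 1$.

### B. Approximate thermal operations

We use the model of Refs. [5,7]. The Hamiltonian becomes $H_S+\epsilon H'$, while $U$ and $\tau_B$ are kept. The input becomes
$$\rho^\epsilon=V_\epsilon\rho V_\epsilon^\dagger,$$
where the unitary $V_\epsilon$ sends each $|i\rangle$ to the corresponding perturbed eigenvector. With the usual phase convention,
$$V_\epsilon=\mathbb 1+\epsilon K+O(\epsilon^2),\qquad K_{ji}=\frac{H'_{ji}}{E_i-E_j}\ \ (j\ne i),\qquad K_{ii}=0 .$$
The angle $\mathcal A_\epsilon=\mathcal A(\rho,\rho^\epsilon)$ depends on the system alone and satisfies $\mathcal A_\epsilon\le|\epsilon|\Vert K\Vert+O(\epsilon^2)$.

Let $\rho=\sum_ip_i|i\rangle\langle i|$ be stationary. By unitarity, the populations of $\rho^\epsilon$ are $p_i+\sum_{j\neq i}|\langle i|V_\epsilon|j\rangle|^2(p_j-p_i)$. Hence, for any diagonal operator $G$,
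$$\mathrm{Tr}[(\rho^\epsilon-\rho)G]=\epsilon^2\Gamma(G)+O(\epsilon^3),\qquad \Gamma(G)=\sum_{i<j}|K_{ij}|^2(p_i-p_j)(G_{jj}-G_{ii}).\tag{2}$$
Since $\rho^\epsilon$ and $\rho$ have the same entropy, $S(\rho^\epsilon\Vert\rho)=\epsilon^2\Gamma(-\ln\rho)+O(\epsilon^3)$ when $\rho>0$.

## III. CONDITION FOR ENTANGLEMENT GENERATION UNDER $\mathbb{TO}$ AND $\mathbb{TO}_\epsilon$

Let $x_+$ and $x_-$ be the largest and smallest eigenvalues of
$$X=\tau_S^{-1/2}\rho\,\tau_S^{-1/2}.$$
Put $r(\rho)=x_+/x_-$, with $r=\infty$ if $x_-=0$. Then $\ln r(\rho)$ is the Hilbert projective distance between $\rho$ and $\tau_S$ [11], and it serves as our measure of athermality.

**Proposition 1.** *For any state $\rho$, the following are equivalent.*

*(i) $r(\rho)\le\dfrac{d+1}{d-1}$.*

*(ii) $\omega(\rho)$ is separable for every realization.*

*(iii) $\omega(\rho)$ has a positive partial transpose for every realization.*

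*Proof.* The operator $g=\tau_S\otimes\tau_B$ is a function of $H_T$, so it commutes with $U$. Therefore
$$\omega(\rho)=g^{1/2}\,Y g^{1/2},\qquad Y=U(X\otimes\mathbb 1)U^\dagger .\tag{3}$$
As $g^{1/2}$ is an invertible product operator, $\omega(\rho)$ is separable exactly when $Y$ is. The same is true of positivity under partial transposition.

(i)$\Rightarrow$(ii). The spectrum of $Y$ lies in $[x_-,x_+]$. With $\bar x=(x_++x_-)/2$, condition (i) reads $(x_+-x_-)/2\le\bar x/d$. Thus $dY/\bar x=d\,\mathbb 1+Z$, with $Z$ Hermitian and $\Vert Z\Vert\le1$. Such an operator is separable (Appendix A).

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let $B_1=\mathbb C^d$. Let $F$ be the swap on $SB_1$, and let $P_\pm=(\mathbb 1\pm F)/2$. If (i) fails, the operator $Y_0=x_+P_-+x_-P_+$ satisfies
$$\mathrm{Tr}(FY_0)=\tfrac d2\big[(d+1)x_--(d-1)x_+\big]<0 .$$
Appendix B constructs realizations with $B=B_1B'$, together with unit vectors $|\eta\rangle$ of $B'$, for which $\langle\eta|Y|\eta\rangle$ is arbitrarily close to $Y_0$. Choose one with $\mathrm{Tr}(F\langle\eta|Y|\eta\rangle)<0$. For $|\Psi\rangle=\sum_i|i\rangle_S|i\rangle_{B_1}|\eta\rangle$, we then have
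$$\langle\Psi|Y^{T_S}|\Psi\rangle=\mathrm{Tr}\big(F\langle\eta|Y|\eta\rangle\big)<0,$$
so (iii) fails. ∎

The proof does not use the non-degeneracy of $H_S$. For $H_S=0$ the statement reduces to a result of Ref. [10]. The new content is that energy conservation does not raise the threshold, at any temperature, even when $\rho$ carries coherence and the environment carries none.

Applying the proposition to $\rho^\epsilon$ gives the condition for $\mathbb{TO}_\epsilon$. In particular, if (i) is strict for $\rho$, there is an interval of $\epsilon$ around zero in which no environment can become entangled with the system.

**Example.** Take $H_S=\delta\sigma_z$ and $H'=\delta\sigma_x$, as in Ref. [5]. Let $b=\beta\delta>0$ and $\rho\propto e^{-a\sigma_z}$. Then $\rho^\epsilon\propto e^{-a\,\mathbf n\cdot\boldsymbol\sigma}$, with $\mathbf n=(\epsilon,0,1)/\sqrt{1+\epsilon^2}$. For a qubit, $\sqrt r+1/\sqrt r=\mathrm{Tr}X/\sqrt{\det X}$, and the threshold is $r=3$. Entanglement is therefore possible if and only if
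$$\cosh a\cosh b-\frac{\sinh a\sinh b}{\sqrt{1+\epsilon^2}}>\frac2{\sqrt3}.\tag{4}$$

For the equilibrium input $a=b$, put $\kappa=(2/\sqrt3-1)/\sinh^2b$. If $\kappa\ge1$, no value of $\epsilon$ suffices. If $\kappa<1$, entanglement is possible exactly for
$$|\epsilon|>\epsilon_c=\sqrt{(1-\kappa)^{-2}-1}.$$
At low temperature, $\epsilon_c\approx1.11\,e^{-\beta\delta}$.

For an inverted population, $a<0$, the left side of Eq. (4) decreases with $|\epsilon|$. An input just above the threshold is then carried below it, and the perturbation removes all the entanglement.

## IV. MEASURES OF NON-MARKOVIANITY

### A. Brief discussion of existing results

The relative entropy of entanglement is $E_R(\omega)=\min_{\sigma\in\mathrm{SEP}}S(\omega\Vert\sigma)$. It is convex, invariant under local unitaries, and equal to the entanglement entropy on pure states [12]. It is also continuous [13]. The total correlation is $I(\omega)=S(\omega\Vert\omega_S\otimes\omega_B)$.

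Ref. [5] considers three measures:

- the maximum of $E_R(\omega(\rho))$ over all inputs;
- the quantity $I(\omega(\rho))$ for a given input;
- the trace-norm distance from $\Lambda(\rho)$ to the outputs of Markovian thermal operations, maximized over all inputs.

The responses of the first and third measures, which are bounded from above there, are in fact exactly zero. The unitary $U$ is unchanged, and so is the set of unitaries that generate Markovian operations [5]. The perturbation thus enters only through $\rho\mapsto V_\epsilon\rho V_\epsilon^\dagger$. This is a bijection of the state space and cannot change a maximum over it.

For a given input one may use continuity bounds. Those in trace distance [13,14] contain a binary entropy and give responses of order $\epsilon\ln(1/\epsilon)$. Bounds linear in the Bures angle are known for the entropy [15], and were recently extended to the fully quantum conditional entropy by Tan and Tan [16]. Adding the bounds for these two entropies gives the coefficient $3\ln d+O(1)$ for $I$. We know of no earlier bound of this type for $E_R$.

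### B. Measures for a given input

Since the maximized measures do not respond, we study
$$E_\Lambda(\rho)=E_R(\omega(\rho)),\qquad I_\Lambda(\rho)=I(\omega(\rho)).$$
The subscript refers to the chosen realization. The responses are
$$\Delta E_\Lambda=E_\Lambda(\rho^\epsilon)-E_\Lambda(\rho),\qquad \Delta I_\Lambda=I_\Lambda(\rho^\epsilon)-I_\Lambda(\rho).$$

For a full-rank joint state $\omega$, let $\sigma$ be a closest separable state, which necessarily has full rank. Define
$$L_E=\ln\omega-\ln\sigma,\qquad L_I=\ln\omega-\ln(\omega_S\otimes\omega_B).$$
When $\omega=\omega(\rho)$ with $\rho>0$, the corresponding operators on the system are
$$G_N=\mathrm{Tr}_B\big[(\mathbb 1\otimes\tau_B)\,U^\dagger L_NU\big],\qquad N=E,I .$$
They satisfy $\mathrm{Tr}(ZG_N)=\mathrm{Tr}[\omega(Z)L_N]$ for every system operator $Z$.

## V. RESPONSE OF THE MEASURES ON PASSING FROM $\mathbb{TO}$ TO $\mathbb{TO}_\epsilon$

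Write $\mathrm{sd}_\omega(L)=\min_{c\in\mathbb R}\Vert(L-c)\sqrt\omega\Vert_2$ for the standard deviation of $L$ in the state $\omega$. It is subadditive, and is at most half the spectral range of $L$. We need two facts, both proved in Appendix C.

**(F1)** Let $N$ be continuous on the set of states and differentiable at each full-rank $\omega$, with gradient $L$ satisfying $\mathrm{sd}_\omega(L)\le v$. Then $|N(\omega')-N(\omega)|\le2v\,\mathcal A(\omega,\omega')$ for all states $\omega,\omega'$.

**(F2)** For a state $\omega>0$, an operator $Z>0$ and $s>0$,
$$\mathrm{sd}_\omega(\ln\omega-\ln Z)\le\frac1s\,\mathrm{arccosh}\sqrt{\mathrm{Tr}(\omega^{1+s}Z^{-s})\,\mathrm{Tr}(\omega^{1-s}Z^{s})}\,.$$

This route follows the work on entropies in Refs. [15,16]. The new steps are the variance bounds for $L_E$ and $L_I$.

### A. Entanglement-based measure

**Proposition 2.** *The following hold for every realization, every $H'$ and every $\epsilon$.*

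*(a) For every input,*
$$|\Delta E_\Lambda|\le\ln[6(d+1)]\;\mathcal A_\epsilon .\tag{5}$$

*(b) If $\rho>0$, then*
$$\Delta E_\Lambda=\mathrm{Tr}[(\rho^\epsilon-\rho)G_E]+R,\qquad 0\le R\le S(\rho^\epsilon\Vert\rho).\tag{6}$$
*In particular, the linear response is exactly $\epsilon\,\mathrm{Tr}([K,\rho]G_E)$.*

*(c) If $\rho>0$ is stationary, then $G_E$ is diagonal, the linear response vanishes, and*
$$\epsilon^2\Gamma(G_E)+O(\epsilon^3)\le\Delta E_\Lambda\le\epsilon^2\Gamma(G_E-\ln\rho)+O(\epsilon^3).$$

*Proof.* We begin with (b). Let $\omega>0$, let $\omega'$ be any state, and put $\xi=\omega'-\omega$. Using $\sigma$ as a trial state for $\omega'$ gives
$$E_R(\omega')\le S(\omega'\Vert\sigma)=E_R(\omega)+\mathrm{Tr}(\xi L_E)+S(\omega'\Vert\omega).\tag{7}$$
For small $t>0$, the operator $\omega-t\xi$ is a state, and $S(\omega-t\xi\Vert\omega)=O(t^2)$. Convexity, followed by Eq. (7) applied to this state, gives
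$$(1+t)E_R(\omega)\le E_R(\omega-t\xi)+tE_R(\omega')\le E_R(\omega)-t\,\mathrm{Tr}(\xi L_E)+tE_R(\omega')+O(t^2).$$
Letting $t\to0$, we find $E_R(\omega')\ge E_R(\omega)+\mathrm{Tr}(\xi L_E)$. Together with Eq. (7), this proves (b). It also shows that $E_R$ is differentiable at $\omega$, with gradient $L_E$.

For (c), Eq. (1) shows that $E_\Lambda$ is invariant under free evolution, which fixes $\rho$. Hence, for traceless Hermitian $Z$, the derivative $\mathrm{Tr}(e^{-iH_St}Ze^{iH_St}G_E)$ does not depend on $t$. If $Z$ has zero diagonal, its time average is zero. So $G_E$ is diagonal, and (c) follows from Eqs. (2) and (6).

For (a), we bound $\mathrm{sd}_\omega(L_E)$ for an arbitrary $\omega>0$. Put $T=\mathcal D_\sigma(\omega)\ge0$. Moving $\sigma$ towards any separable state $\sigma'$ cannot lower $S(\omega\Vert\sigma)$. Differentiating gives the known optimality condition [17]
$$\mathrm{Tr}(\sigma'T)\le1 .$$
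Any unit vector has a Schmidt decomposition $|\psi\rangle=\sum_k\sqrt{\lambda_k}\,|a_kb_k\rangle$ with at most $d$ terms. The triangle inequality then gives $\Vert T^{1/2}\psi\Vert\le\sum_k\sqrt{\lambda_k}\le\sqrt d$. Thus $T\le d\,\mathbb 1$.

Now split $L_E=L_1+L_2$, where
$$L_1=\ln(\sigma+\omega)-\ln\sigma,\qquad L_2=\ln\omega-\ln(\sigma+\omega).$$
Operator monotonicity of the logarithm gives $L_1\ge0$. Operator concavity gives $\ln Z\le\ln\sigma+\mathcal D_\sigma(Z)-\mathbb 1$ for every $Z>0$. Taking $Z=(\sigma+\omega)/(d+1)$, we get
$$L_1\le\ln(d+1)\,\mathbb 1+\frac{\mathbb 1+T}{d+1}-\mathbb 1\le\ln(d+1)\,\mathbb 1 .$$
Hence $\mathrm{sd}_\omega(L_1)\le\frac12\ln(d+1)$.

For $L_2$, apply (F2) with $s=1$ and $Z=\sigma+\omega$. Since $Z\ge\omega$, we have $\mathrm{Tr}(\omega^2Z^{-1})\le1$, while $\mathrm{Tr}Z=2$. So $\mathrm{sd}_\omega(L_2)\le\mathrm{arccosh}\sqrt2=\ln(1+\sqrt2)$. Adding the two estimates,
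$$2\,\mathrm{sd}_\omega(L_E)\le\ln\big[(3+2\sqrt2)(d+1)\big]\le\ln[6(d+1)].$$
By (F1),
$$|E_R(\omega')-E_R(\omega)|\le\ln[6(d+1)]\,\mathcal A(\omega,\omega')\tag{8}$$
for all states on $\mathbb C^d\otimes\mathbb C^n$ and all $n$. Equation (5) is a special case. ∎

The example in Sec. III shows that the response can have either sign. It is never negative for a qubit whose temperature is at least that of the environment.

**Proposition 3.** *Let $d=2$. Let $\rho$ be stationary with excited population $q$, where $\gamma\le q\le\frac12$ and $\gamma=\langle1|\tau_S|1\rangle$. Then $\Delta E_\Lambda\ge0$ for every realization, every $H'$ and every $\epsilon$. If $E_\Lambda(\rho)>0$, then $q>q_*=3\gamma/(1+2\gamma)$ and*
$$\Delta E_\Lambda\ge|\langle1|V_\epsilon|0\rangle|^2\,\frac{1-2q}{q-q_*}\,E_\Lambda(\rho).$$

*Proof.* If $E_\Lambda(\rho)=0$, there is nothing to show, so assume $E_\Lambda(\rho)>0$. Let $e(q)$ be the value of $E_\Lambda$ on the stationary state with excited population $q$. The function $e$ is convex. By Proposition 1 it vanishes on $[\gamma,q_*]$, because $q_*$ corresponds to $r=3$. Hence $q>q_*$.

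The time average of $\rho^\epsilon$ is stationary, with excited population
$$\bar q=q+|\langle1|V_\epsilon|0\rangle|^2(1-2q)\ge q .$$
Equation (1) and convexity give $E_\Lambda(\rho^\epsilon)\ge e(\bar q)$. Since $e(q_*)=0$, convexity also gives $e(\bar q)\ge e(q)(\bar q-q_*)/(q-q_*)$. The stated bound follows. ∎

The same proof applies to the negativity. The sign statement therefore extends to the logarithmic negativity, which is used in the example of Ref. [5].

### B. Total correlation-based measure

Let $Q_\sigma(Z)=\frac12\mathrm{Tr}[Z\,\mathcal D_\sigma(Z)]$ denote the Kubo–Mori form.

**Proposition 4.** *The following hold for every realization, every $H'$ and every $\epsilon$.*

*(a) For every input,*
$$|\Delta I_\Lambda|\le4\,\mathrm{arccosh}(\sqrt d\,)\;\mathcal A_\epsilon\le2\ln(4d)\;\mathcal A_\epsilon .\tag{9}$$

*(b) If $\rho>0$, then*
$$\Delta I_\Lambda=\mathrm{Tr}[(\rho^\epsilon-\rho)G_I]+S(\rho^\epsilon\Vert\rho)-S(\Lambda\rho^\epsilon\Vert\Lambda\rho)-S(\Lambda^c\rho^\epsilon\Vert\Lambda^c\rho).\tag{10}$$

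*(c) If $\rho>0$ is stationary, then $G_I$ is diagonal and $\Delta I_\Lambda=\epsilon^2\Theta_\Lambda+O(\epsilon^3)$, where*
$$\Theta_\Lambda=\Gamma(G_I-\ln\rho)-Q_{\Lambda\rho}\big(\Lambda[K,\rho]\big)-Q_{\Lambda^c\rho}\big(\Lambda^c[K,\rho]\big).\tag{11}$$

*Proof.* For $\omega>0$ and any state $\omega'$, expanding the logarithms gives
$$I(\omega')-I(\omega)=\mathrm{Tr}[(\omega'-\omega)L_I]+S(\omega'\Vert\omega)-S(\omega'_S\Vert\omega_S)-S(\omega'_B\Vert\omega_B).$$
This proves (b), and shows that $L_I$ is the gradient of $I$.

For (c), $G_I$ is diagonal by the argument used for $G_E$. Now insert Eq. (2) into Eq. (10). Then use $\rho^\epsilon=\rho+\epsilon[K,\rho]+O(\epsilon^2)$ and the expansion $S(\sigma+Z\Vert\sigma)=Q_\sigma(Z)+O(\Vert Z\Vert^3)$, valid for traceless Hermitian $Z$.

For (a), apply (F2) with $s=\frac12$ and $Z=\omega_S\otimes\omega_B$. The Cauchy–Schwarz inequality gives $\mathrm{Tr}(\omega^{1/2}Z^{1/2})\le1$. Suppressing identity factors, it also gives
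$$\mathrm{Tr}(\omega^{3/2}Z^{-1/2})=\mathrm{Tr}\big[(\omega_S^{-1/2}\omega^{1/2})(\omega\,\omega_B^{-1/2})\big]\le\sqrt{\mathrm{Tr}(\omega\,\omega_S^{-1})\;\mathrm{Tr}(\omega^2\omega_B^{-1})}\,.$$
The first trace under the root equals $d$.

To bound the second, average $\omega$ over the $d^2$ Weyl unitaries on $S$. The result is $(\mathbb 1/d)\otimes\omega_B$, and one term of the average is $\omega/d^2$. Thus $\omega\le d\,\mathbb 1\otimes\omega_B$. Equivalently, $\mathbb 1\otimes\omega_B^{-1}\le d\,\omega^{-1}$, so the second trace is at most $d$.

Therefore $\mathrm{sd}_\omega(L_I)\le2\,\mathrm{arccosh}\sqrt d$, and (F1) gives Eq. (9). ∎

The coefficient found in Ref. [5] is $\mathrm{Tr}([K,\rho]G_I)$, which is zero for full-rank stationary inputs. For these inputs, a weak perturbation enhances the total correlation if $\Theta_\Lambda>0$ and reduces it if $\Theta_\Lambda<0$.

**Example.** For $\rho=\tau_S$, we can find the largest response over all environments. Here $\omega(\rho)=\tau_S\otimes\tau_B$, so $I_\Lambda(\rho)=0$ and $G_I=0$. Equation (10) becomes the entropy-production identity of Ref. [18], and yields
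$$0\le\Delta I_\Lambda\le S(\rho^\epsilon\Vert\tau_S)=\beta w_\epsilon,\qquad w_\epsilon=\mathrm{Tr}[H_S(\rho^\epsilon-\tau_S)].$$

Now take a $d$-level environment with $H_B=0$, and let $U=\sum_{j,k}e^{2\pi ijk/d}|jk\rangle\langle jk|$. Then $\Lambda^c\rho^\epsilon=\tau_B$. Also, $\Lambda\rho^\epsilon$ is the diagonal part of $\rho^\epsilon$, which differs from $\tau_S$ by $O(\epsilon^2)$. The upper bound is thus attained up to $O(\epsilon^4)$, and
$$\sup_{(H_B,U)}\Delta I_\Lambda=\beta w_\epsilon+O(\epsilon^4)=\beta\epsilon^2\sum_{i<j}|H'_{ij}|^2\,\frac{p_i-p_j}{E_j-E_i}+O(\epsilon^3).$$
In contrast, Proposition 1 shows that $\Delta E_\Lambda=0$ for all environments when $\epsilon$ is small. The correlation that a weak perturbation creates from equilibrium contains no entanglement.

### C. Optimality of the bounds

**Proposition 5.** *Fix $d\ge3$ and $H_S$. If Eqs. (5) and (9) are to hold for all temperatures, realizations, inputs and perturbations, their coefficients cannot be lowered below $\ln(d-2)$ and $2\ln(d-2)$, respectively.*

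*Proof.* Let $H_B$ have eigenvectors $|b_j\rangle$ with energies $E_{d-1}-E_j$, for $j=0,\dots,d-1$. Its unique ground state is $|b_{d-1}\rangle$. All the vectors $|j,b_j\rangle$ have total energy $E_{d-1}$. So there is an energy-preserving $U$ that fixes $|0,b_{d-1}\rangle$ and satisfies
$$U|d-1,b_{d-1}\rangle=\frac1{\sqrt{d-2}}\sum_{j=1}^{d-2}|j,b_j\rangle .$$

Take the input $\cos t\,|0\rangle+\sin t\,|d-1\rangle$. As $\beta\to\infty$, the joint output tends to a pure state with entanglement entropy
$$f(t)=h(\sin^2t)+\sin^2t\,\ln(d-2),$$
where $h$ is the binary entropy. By continuity, $E_\Lambda\to f(t)$ and $I_\Lambda\to2f(t)$.

The perturbation $H'=|0\rangle\langle d-1|+|d-1\rangle\langle0|$ shifts $t$ by a nonzero angle of magnitude $\mathcal A_\epsilon$, which tends to zero with $\epsilon$. Since $f'(\pi/4)=\ln(d-2)$, the claim follows on taking $t=\pi/4$, then $\beta\to\infty$, and then $\epsilon\to0$. ∎

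The best coefficients are therefore $\ln d+O(1)$ for the entanglement and $2\ln d+O(1)$ for the total correlation.

## VI. CONCLUSION AND DISCUSSION

We found the exact athermality at which a system can become entangled with a thermal environment under energy conservation. Below this threshold, no environment and no energy-preserving interaction can produce entanglement. For a qubit, the threshold gives the critical perturbation strength in closed form.

We also bounded the response of the entanglement and the total correlation at every perturbation strength, independently of the environment and with the optimal leading dependence on $d$. For full-rank stationary inputs, the linear response vanishes and enhancement begins at second order.

Some questions remain. We have not determined the additive constants in the optimal coefficients. The quadratic response of the entanglement is enclosed between two explicit values but is not computed. The environment in Appendix B grows as the threshold is approached, and we do not know its minimal size. Finally, our statements concern the measures of Ref. [5], and we make no claim about those based on divisibility or distinguishability.

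## Appendix A: Separability of $d\,\mathbb 1+Z$ for $\Vert Z\Vert\le1$

This fact is known [10]; see Ref. [19] for related estimates. We include a short proof.

Write $Z=\sum_{i,j}|i\rangle\langle j|\otimes Z_{ij}$, where each block has norm at most one. Then
$$d\,\mathbb 1+Z=\sum_i|i\rangle\langle i|\otimes(\mathbb 1+Z_{ii})+\sum_{i<j}M_{ij}(Z_{ij}),$$
with
$$M_{ij}(C)=(|i\rangle\langle i|+|j\rangle\langle j|)\otimes\mathbb 1+|i\rangle\langle j|\otimes C+|j\rangle\langle i|\otimes C^\dagger .$$
The first sum is separable. By the singular value decomposition, every contraction is the average of two unitaries, so it suffices to treat a unitary $C=\sum_ke^{i\theta_k}|u_k\rangle\langle u_k|$. In that case
$$M_{ij}(C)=\sum_k|a_k\rangle\langle a_k|\otimes|u_k\rangle\langle u_k|,\qquad|a_k\rangle=|i\rangle+e^{-i\theta_k}|j\rangle,$$
which is separable.

## Appendix B: Energy-preserving unitaries that attain the threshold

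Let $B_1=B_2=\mathbb C^d$ have zero Hamiltonian, and let $\iota$ be any unitary from $SB_1$ onto $B_1B_2$. Let $v_\pm$ be orthonormal eigenvectors of $X$ with eigenvalues $x_\pm$. The map
$$J\chi=v_+\otimes\iota(P_-\chi)+v_-\otimes\iota(P_+\chi)$$
is an isometry from $SB_1$ into $SB_1B_2$, and $J^\dagger(X\otimes\mathbb 1)J=Y_0$. Choose a unitary $W$ on $SB_1B_2$ such that $W^\dagger(\chi\otimes|0\rangle)=J\chi$.

In general $W$ does not conserve energy. We repair this with an energy ladder, as in Åberg's construction [20]. Our ladder starts in its Gibbs state, and a coherent ladder state appears only in the entanglement witness.

Let $B_3$ have orthonormal basis $|\mathbf n\rangle$, with $\mathbf n\in\{0,\dots,m+1\}^d$, and energies $\sum_jn_jE_j$. Write $\mathbf e_j$ for the unit vectors of $\mathbb Z^d$, and put $\Pi_j=|j\rangle\langle j|\otimes\mathbb 1_{B_1B_2}$. For $\mathbf N\in\{1,\dots,m+1\}^d$, define
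$$C_{\mathbf N}\zeta=\sum_j\Pi_j\zeta\otimes|\mathbf N-\mathbf e_j\rangle .$$
These maps are isometries from $SB_1B_2$ into $SB_1B_2B_3$, with mutually orthogonal ranges. The range of $C_{\mathbf N}$ lies in the eigenspace of $H_T$ with energy $\sum_jN_jE_j$. Hence
$$U=\sum_{\mathbf N}C_{\mathbf N}WC_{\mathbf N}^\dagger+\Big(\mathbb 1-\sum_{\mathbf N}C_{\mathbf N}C_{\mathbf N}^\dagger\Big)$$
is unitary and commutes with $H_T$.

For $\mathbf n\in\{1,\dots,m\}^d$, we have $\zeta\otimes|\mathbf n\rangle=\sum_iC_{\mathbf n+\mathbf e_i}\Pi_i\zeta$. Therefore
$$U^\dagger(\zeta\otimes|\mathbf n\rangle)=\sum_{i,j}\Pi_jW^\dagger\Pi_i\zeta\otimes|\mathbf n+\mathbf e_i-\mathbf e_j\rangle .$$

Let $\varphi$ be the normalized uniform superposition of these $|\mathbf n\rangle$, and let $\varphi_{ij}$ be its translate by $\mathbf e_i-\mathbf e_j$. For $i\ne j$, their overlap is $(1-1/m)^2$, so $\Vert\varphi_{ij}-\varphi\Vert\le2/\sqrt m$. Summing the $d^2$ terms, we get
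$$\Vert U^\dagger(\zeta\otimes\varphi)-W^\dagger\zeta\otimes\varphi\Vert\le\frac{2d^2}{\sqrt m}\,\Vert\zeta\Vert .$$
Now take $B'=B_2B_3$ and $|\eta\rangle=|0\rangle\otimes\varphi$. Since $\Vert X\Vert=x_+$, it follows that
$$\big\Vert\langle\eta|U(X\otimes\mathbb 1)U^\dagger|\eta\rangle-Y_0\big\Vert\le\frac{4d^2x_+}{\sqrt m}.$$
The right side tends to zero as $m\to\infty$, and the environment is finite-dimensional for each $m$.

## Appendix C: Proofs of (F1) and (F2)

*(F1).* Let $\mathcal A=\mathcal A(\omega,\omega')$. By Uhlmann's theorem, purifications of $\omega$ and $\omega'$ are joined by a unit-speed great circle $\psi_t$, with $0\le t\le\mathcal A$. Let $\nu_t$ be the reduced state of $\psi_t$. For $0<\mu<1$, put $\omega_t=(1-\mu)\nu_t+\mu\pi_0$, where $\pi_0$ is the maximally mixed state.

Let $L$ be the gradient at $\omega_t$, and let $c=\mathrm{Tr}(\omega_tL)$. Since $\mathrm{Tr}\,\dot\nu_t=0$ and $(1-\mu)\nu_t\le\omega_t$,
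$$\Big|\frac{d}{dt}N(\omega_t)\Big|=2(1-\mu)\,\big|\mathrm{Re}\langle\dot\psi_t|(L-c)|\psi_t\rangle\big|\le2\sqrt{\mathrm{Tr}[\omega_t(L-c)^2]}\le2v .$$
Apply the mean value theorem, and then let $\mu\to0$ using the continuity of $N$.

*(F2).* We use the Nussbaum–Szkoła distribution, as is standard for such variances [16,21]. Write $\omega=\sum_kw_k|k\rangle\langle k|$ and $Z=\sum_lz_l|\tilde l\rangle\langle\tilde l|$. Let the random variable $\ell$ take the value $\ln(w_k/z_l)$ with probability $w_k|\langle k|\tilde l\rangle|^2$. Evaluating matrix elements between the two bases gives
$$\Vert(\ln\omega-\ln Z-c)\sqrt\omega\Vert_2^2=\mathbb E(\ell-c)^2,\qquad \alpha_\pm:=\mathbb E\,e^{\pm s\ell}=\mathrm{Tr}(\omega^{1\pm s}Z^{\mp s}).$$
Choose $c$ so that $e^{2sc}=\alpha_+/\alpha_-$. Then $\mathbb E\cosh[s(\ell-c)]=\sqrt{\alpha_+\alpha_-}$. The function $x\mapsto\cosh\sqrt x$ is convex on $[0,\infty)$, because its power series has positive coefficients. Jensen's inequality gives
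$$\cosh\Big(s\sqrt{\mathbb E(\ell-c)^2}\Big)\le\sqrt{\alpha_+\alpha_-},$$
which proves (F2).
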